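# The Weak Mixing Angle and the Converse of the Green–Schwarz Conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a four-dimensional heterotic string with a pseudo-anomalous $U(1)_X$, anomaly cancellation fixes the tree-level weak angle from the massless charges. I prove a converse at the level of the elliptic genus. For $SU(3)\times SU(2)\times U(1)^r$ at level one, with $r\le7$, a chiral spectrum is the massless term of a modular covariant genus with integer multiplicities if and only if it obeys the Green–Schwarz relations and the unitarity bound. In particular, three families without an anomalous $U(1)$ allow every rational value $0<\sin^2\theta_W\le1/2$. I also determine all $U(1)_X$ assignments of the supersymmetric standard model that give $3/8$ and can be completed using only half-integer electric charges. Exactly one new condition appears. The simplest symmetry proposed by Ibáñez violates it. I give one that satisfies it, requires a single Higgs pair, and has a $\mathbb Z_6$ subgroup forbidding proton decay through dimension-four and dimension-five operators.

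## 1. Introduction

Which massless spectra can belong to a modular invariant string, and what do they tell us about its couplings? Ibáñez [1] asked for rules that lead from a given massless sector up to the massive one. He also showed that the weak angle can sometimes be found without such rules. If a $U(1)_X$ has mixed anomalies $C_1,C_2,C_3$ with the standard model (SM) group, and these are cancelled by the Green–Schwarz (GS) mechanism [2], then the levels $k_i$ are proportional to the $C_i$. Hence
$$\sin^2\theta_W=\frac{k_2}{k_1+k_2}=\frac{C_2}{C_1+C_2}.\tag{1.1}$$
He exhibited a Peccei–Quinn type symmetry of the supersymmetric SM for which this equals $3/8$. Later work tied such symmetries to fermion masses [3] and to proton stability [4].

The known general rules are all necessary conditions. Modular covariance of the elliptic genus implies the GS relations [5,6], including their cubic and gravitational parts (see also [7]). Schellekens [8] showed that a massless positron needs $k_1\ge1$, and that level-one models with the canonical angle contain fractional charges unless $SU(5)$ is unbroken. There have been hints of stronger restrictions. Dienes, Faraggi and March-Russell [9] proved $k_1\ge5/3$ for a broad class of constructions, and Raby and Wingerter [10] found $\sin^2\theta_W\le3/8$ throughout a scan of orbifolds without chiral exotics. In six dimensions, the existence of an elliptic genus has been used as a test going beyond anomaly cancellation [11].

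I settle here what the elliptic genus requires of a four-dimensional spectrum when $k_2=k_3=1$. There are three results:

1) The GS relations and the unitarity bound are sufficient. The proof constructs the genus, with the exact massless multiplicities.

2) Eq. (1.1) therefore has a converse, and without an anomalous $U(1)$ the genus imposes only $k_1\ge1$ on the SM families.

3) For the canonical angle with electric charges in multiples of $e/2$, the allowed $U(1)_X$ assignments can be classified completely.

To my knowledge, sufficiency has not been shown before in any of these cases. It concerns the genus, which is an index. I do not construct a full conformal field theory.

## 2. The Weak Mixing Angle and Modular Completion

Consider $SU(3)\times SU(2)\times U(1)^r$ with $k_2=k_3=1$. Any hidden group only supplies multiplicities. Let $z$ be the Cartan variable and $u$ its Abelian part. The current algebra defines a positive metric $z^2$, in which roots have squared length 2, $Y\cdot Y=k_1/2$ and $X\cdot X=k_X/2$. I take the metric and the Abelian charges $p$ to be rational. With $\mathbf e(x)=e^{2\pi ix}$, the chiral spectrum is encoded in
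$$\chi(z)=\mathrm{Tr}\,[\mathbf e(\lambda\cdot z)-\mathbf e(-\lambda\cdot z)],$$
where the trace runs over the weights $\lambda$ of the massless left-handed fermions. Vector-like matter drops out.

Let $q=\mathbf e(\tau)$. I call a holomorphic function $\Phi(\tau,z)$ a *completion* of $\chi$ if
$$\Phi=\sum_{\lambda^2\le 2n}C(n,\lambda)\,q^n\,\mathbf e(\lambda\cdot z)=q\,\chi(z)+O(q^2),\tag{2.1}$$
$$\Phi(-1/\tau,z/\tau)=\tau^{11}\,\mathbf e(z^2/2\tau)\,\Phi(\tau,z).\tag{2.2}$$
Here $n$ and $C(n,\lambda)$ are integers, and $\lambda$ runs over some lattice of $SU(3)\times SU(2)$ weights with rational Abelian charges. Every perturbative $N=1$ heterotic vacuum with these data provides a completion, namely $\eta^{22}$ times the elliptic genus of its internal $(c_L,c_R)=(22,9)$ theory [5,6]. The inequality in (2.1) is unitarity, imposed at every level.

Two conditions will appear.

**(A)** The spectrum has the form
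$$\chi=\big(f_{32}\,\chi_{(3,2)}+f_3\,\chi_{(3,1)}-\text{c.c.}\big)+f_2\,\chi_{(1,2)}+f_1.$$
The $f$'s are finite integer combinations of the monomials $\xi^p=\mathbf e(p\cdot u)$, with $p^2\le\frac56,\frac43,\frac32,2$ respectively. The functions $f_2$ and $f_1$ are odd. The bounds say that each conformal weight is at most one.

**(B)** The anomalies have the GS form
$$\mathrm{Tr}\,(\lambda\cdot z)^3=\tfrac14\,z^2\;\mathrm{Tr}\,(\lambda\cdot z).$$

**Theorem 1.** *For $r\le7$, a spectrum has a completion if and only if (A) and (B) hold.*

Necessity is known [5,8], and I recall the argument. Suppose $v\cdot\lambda$ is an integer for every weight in $\Phi$. Then $\Phi$ is periodic under $z\to z+v$, and (2.2) turns this into the spectral flow relation
$$C(n,\lambda)=C(n+\lambda\cdot v+v^2/2,\ \lambda+v).\tag{2.3}$$
This applies to the root lattice, so $\Phi$ decomposes into level-one characters. Since nothing occurs at $n\le0$, only the shortest weights of each class occur at $n=1$, all with equal multiplicity. This gives (A).

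Next, $\exp(\pi^2E_2z^2/6)\,\Phi/\eta^{24}$ transforms with weight $-1$ and no exponential factor. Its cubic Taylor term in $z$ is a holomorphic modular form of weight 2, and so vanishes. The $q^0$ coefficient of that term gives (B).

**Building blocks.** For sufficiency I use the theta products familiar from free fermion models [12]. Put
$$\vartheta_1(w)=\sum_{m\in\mathbb Z+\frac12}(-1)^{m-\frac12}q^{m^2/2}\mathbf e(mw),\qquad \vartheta_2(w)=\sum_{m\in\mathbb Z+\frac12}q^{m^2/2}\mathbf e(mw),$$
$$\vartheta_3(w)=\sum_{m\in\mathbb Z}q^{m^2/2}\mathbf e(mw),\qquad \vartheta_4(w)=\sum_{m\in\mathbb Z}(-1)^mq^{m^2/2}\mathbf e(mw).$$
Divide 22 variables $w_i$ into sets $S_1,\dots,S_4$ of sizes $(n_1;n_2,n_3,n_4)$, with $n_1+n_a$ divisible by 4 for $a=2,3,4$. This forces $n_1$ to be odd. Let
$$F=\prod_{a=1}^4\prod_{i\in S_a}\vartheta_a(w_i).$$

The transformation $T:\tau\to\tau+1$ exchanges $\vartheta_3$ and $\vartheta_4$ and gives a factor $\mathbf e((n_1+n_2)/8)=\pm1$. The transformation $S$, with the factor in (2.2) removed, exchanges $\vartheta_2$ and $\vartheta_4$ and gives $(-i)^{11+n_1}=\pm1$. Every modular image of $F$ is therefore a product of the same kind, with powers of $q$ in $\frac12\mathbb Z$. Thus $F$ is invariant under $T^2$ and $ST^2S^{-1}$. It is also invariant under $-1$, being odd and of odd weight. These elements generate $\Gamma(2)$.

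Sum over the six cosets of $\Gamma(2)$, pair the terms related by $T$, and divide by two. The result is the modular covariant series
$$B=[F_2]\pm[F_3]\pm[F_4].\tag{2.4}$$
Here $F_2=F$, the product $F_a$ has $\vartheta_2$ on the set $S_a$, and the bracket keeps the integer powers of $q$. All coefficients of $B$ are integers.

Now substitute
$$w_{1,2,3}=x_{1,2,3}+\alpha\cdot u,\qquad w_{4,5}=x_{4,5}+\beta\cdot u,\qquad w_i=\gamma_i\cdot u\quad(i>5).$$
The $x_i$, with $x_1+x_2+x_3=x_4+x_5=0$, are the non-Abelian variables. The three *colour* variables $w_{1,2,3}$ must lie in one set, and so must the two *weak* variables $w_{4,5}$. The rational vectors $\alpha,\beta,\gamma_i$ must obey
$$3(\alpha\cdot u)^2+2(\beta\cdot u)^2+\sum_i(\gamma_i\cdot u)^2=u^2.\tag{2.5}$$
The substitution is then an isometric embedding. Each weight $\lambda$ is the orthogonal projection of a vector $(m_i)$ with $\sum m_i^2=2n$, so $\lambda^2\le2n$. Hence $B$ is a completion of its own massless term.

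That term can be read off from the theta series. With $s_i,c_i=\mathbf e(w_i/2)\mp\mathbf e(-w_i/2)$, it is
$$\chi_B=\prod_{S_1}s_i\ \sum_{a=2}^4\pm V_a\prod_{S_a}c_i,\tag{2.6}$$
with a plus sign for $a=2$. Here $V_a=1$ if $n_1+n_a=8$, and $V_a=0$ if $n_1+n_a\ge12$. The only other case I need is $n_1+n_2=4$, for which
$$V_2=\Big(\sum_{S_3}-\sum_{S_4}\Big)\big(\mathbf e(w_i)+\mathbf e(-w_i)\big).$$

Two facts make the blocks flexible. First, $\vartheta_2(0)$ has even coefficients. If each of $S_2,S_3,S_4$ contains three vanishing arguments, then $B/8$ is still a completion.

Second, a positive rational quadratic form of rank at least four represents every positive rational number [13]. By diagonalization and induction, a form of rank at least $r+3$ represents every positive semidefinite rational form in $r$ variables. So (2.5) can be solved for $r\le7$ whenever ten of its vectors are left free and the prescribed ones contribute at most $u^2$.

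**A lemma on small charges.** Write $s(\gamma),c(\gamma)=\xi^{\gamma/2}\mp\xi^{-\gamma/2}$. Call $\xi^\mu s(\gamma_1)\cdots s(\gamma_j)$ a *$j$-step* if $\mu$ and all the $\gamma_i$ have length at most $1/5$.

*Let $1\le j<J\le7$. Let $f$ be an integer combination of monomials $\xi^p$ with sufficiently small $p$, and suppose $f=O(u^j)$. Then $f$ is 16 times an integer combination of $j$-steps, plus an integer combination of $J$-steps.*

To prove this, choose a very short orthogonal rational basis $b_i$ and put $t_i=\xi^{b_i}$. By refining the basis, arrange that all exponents in $f=\sum f_n\prod t_i^{n_i}$ are multiples of $16\cdot7!$. Repeated division by the $t_i-1$ gives, in multi-index notation,
$$f=\sum_{|k|<J}a_k(t-1)^k+\sum_{|k|=J}g_k(t)(t-1)^k,\qquad a_k=\sum_nf_n\prod_i\binom{n_i}{k_i}.$$
The $g_k$ have integer coefficients. Their exponents stay in the smallest coordinate box containing zero and the exponents of $f$. The second sum is therefore a combination of $J$-steps.

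The hypothesis gives $a_k=0$ for $|k|<j$. The remaining $a_k$ are multiples of 16, because $\binom nk=\frac nk\binom{n-1}{k-1}$. Finally, $(t-1)^k$ with $|k|\ge j$ is a combination of $j$-steps. This proves the lemma.

**Proof of sufficiency.** I subtract integer multiples of blocks from $\chi$ until nothing remains. Each block obeys (A) and (B), so both conditions are preserved throughout.

Start with type $(5;3,7,7)$. Put the colour and weak variables in $S_1$, and three zeros in each other set. This leaves $\alpha$, $\beta$ and eight $\gamma_i$ free. With the convention $\chi_{(3,1)}=\sum_{i\le3}\mathbf e(-x_i)$, the block $B/8$ has $f_{32}=\xi^{\alpha/2}$. Subtracting a multiple of it makes $f_{32}$ vanish at $u=0$.

Now remove $f_{32},f_3,f_2,f_1$, in that order, using the following blocks.

| Target | Fine block and its contribution | Coarse block and its contribution |
|---|---|---|
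| $f_{32}$ | $(3;5,5,9)$: $\ \xi^{\alpha/2}\Pi_3$ | $(1;7,7,7)$: $\ 4\,\xi^{\alpha/2}\Pi_1$ |
| $f_3$ | $(5;3,7,7)$: $\ \xi^{\alpha/2}\Pi_5$ | $(1;7,7,7)$: $\ 16\,\xi^{\alpha/2}\Pi_1$ |
| $f_2$ | $(5;3,7,7)$: $\ c(\delta)\Pi_5$ | $(3;5,5,9)$: $\ 4\,c(\delta)\Pi_3$ |
| $f_1$ | $(7;1,5,9)$: $\ c(\delta)\Pi_7$ | $(5;3,7,7)$: $\ 4\,c(\delta)\Pi_5$ |

In each block $S_1$ consists of Abelian arguments $\gamma_1\cdot u,\dots,\gamma_j\cdot u$, and $\Pi_j=s(\gamma_1)\cdots s(\gamma_j)$. The set $S_2$ contains the variables of those non-Abelian factors that act on the target. In the last two rows it also contains one argument $\delta\cdot u$. It is filled up with zeros. Any remaining colour or weak variables go in $S_4$.

At least eleven vectors are left free in $S_3\cup S_4$. The contributions in the table follow from (2.6). That formula also shows that no block affects the target of an earlier row.

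Each row is treated in two stages. The first shrinks the charges. For a charge $p$ occurring in the target, use the fine block with the following parameters, listed row by row:
$$\alpha=\tfrac p5,\ \gamma_i=\tfrac{3p}5;\qquad \alpha=\tfrac p8,\ \gamma_i=\tfrac{3p}8;\qquad \delta=\gamma_i=\tfrac p3;\qquad \delta=\gamma_i=\tfrac p4.$$
These contribute $\frac65,\frac34,\frac23,\frac12$ times $(p\cdot u)^2$ to (2.5). The four numbers are the reciprocals of the bounds in (A). By the Cauchy–Schwarz inequality, the block therefore exists for every allowed $p$.

Its contribution is $\xi^p$ in the first two rows and $\xi^p-\xi^{-p}$ in the last two, plus monomials whose charges have length at most $\frac78|p|$. Finitely many rounds of subtraction make all charges of the target as small as we wish.

The second stage removes what is left. Let $j$ and $J$ be the values of $n_1$ for the coarse and fine blocks. The target is $O(u^j)$, for the following reasons.

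- For $f_{32}$ this was arranged at the start, and the fine blocks preserve it.
- Once $f_{32}=0$, the $SU(3)^3$ part of (B) gives $f_3=O(u)$.
- Once all colour is gone, the $U(1)\,SU(3)^2$ part of (B) gives $\mathrm{Tr}\,p=0$. The $U(1)\,SU(2)^2$ part then removes the linear term of the odd function $f_2$, so $f_2=O(u^3)$.
- Once only singlets remain, $\mathrm{Tr}\,p=0$ still holds. The Abelian part of (B) removes the cubic term, so $f_1=O(u^5)$.

In the first two rows the lemma now expresses the target through coarse and fine blocks with $\alpha=2\mu$. These exist, since the prescribed vectors contribute at most $\frac{17}{25}u^2$ to (2.5).

In the last two rows write the target as $g(u)-g(-u)$, where $g$ has small charges. The odd Taylor terms of $g$ of degree below $j$ vanish. Its even terms of degree below $j$ can be cancelled in turn, without changing the target, by adding a constant and integer multiples of $s(\gamma)^2$ and $s(\gamma)^4$ with small $\gamma$. Indeed, the powers $(\gamma\cdot u)^l$ span all rational forms of degree $l$ over $\mathbb Q$. They also do so over $\mathbb Z$, because $m^{l-1}(\gamma\cdot u/m)^l=(\gamma\cdot u)^l/m$.

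Apply the lemma to this $g$. Since $j$ is odd, a step $\xi^\mu\Pi_j$ in $g$ contributes $c(2\mu)\Pi_j$ to the target, and likewise for $J$. These terms are supplied by the blocks with $\delta=2\mu$.

After the fourth row the spectrum is zero. The finite sum of the subtracted blocks is a completion of the original $\chi$. This proves Theorem 1.

**Consequences for the weak angle.** When $\mathrm{Tr}\,Y=0$, condition (B) contains
$$C_3=C_2=\frac{C_1}{k_1}=\frac{\mathrm{Tr}\,X}{24},\tag{2.7}$$
and hence (1.1). The converse is as follows.

**Corollary 1.** *Give the fields of the supersymmetric SM any rational $X$ charges with $C_3=C_2\ne0$ and $C_1/C_2>1$. After adding SM singlets, the spectrum has a completion, with weak angle (1.1).*

To see this, put $k_1=C_1/C_2$ and replace $X$ by
$$X-\frac{\mathrm{Tr}\,X^2Y}{2C_1}\,Y.\tag{2.8}$$
The $C_i$ are unchanged, and now $\mathrm{Tr}\,X^2Y=0$. Take this generator orthogonal to $Y$. For $k_1>1$ every SM field has conformal weight below one, so (A) holds for large rational $k_X$.

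The remaining parts of (B) are $\mathrm{Tr}\,X=24C_2$ and $\mathrm{Tr}\,X^3=\frac18k_X\mathrm{Tr}\,X$. The first is met by adding many singlets of equal small charge. The second is met by adding $n$ triples of charges $(2\epsilon,-\epsilon,-\epsilon)$. These change only $\mathrm{Tr}\,X^3$, by $6n\epsilon^3$, which can be any rational number with $\epsilon$ as small as we like. Theorem 1 now applies.

**Corollary 2.** *Three families of $SU(3)\times SU(2)\times U(1)_Y$, with no chiral exotics, have a completion for every rational $k_1\ge1$ and for no smaller $k_1$.*

Here both sides of (B) vanish for any $k_1$, and (A) reduces to the positron bound. Every rational value $0<\sin^2\theta_W\le\frac12$ is thus allowed. This includes $k_1=7/5$, which lies in the range suggested for unification at the string scale [14]. No argument based only on (2.1) and (2.2) can extend the bound $\sin^2\theta_W\le3/8$ seen in [9,10] to all heterotic vacua.

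## 3. Are Half-Integer Charges Enough?

The completions of Section 2 may contain very finely divided electric charges. At $k_1=5/3$ some fractional charge is unavoidable if $SU(5)$ is broken [8]. The most economical possibility is that all colour singlets have charges in multiples of $e/2$. This case can also be solved.

Use SM Cartan variables $y_1,\dots,y_5$ with $\sum y_i=0$. For $k_1=5/3$ the metric is $\sum y_i^2$. The weights of $d^c$ are $y_{1,2,3}$, those of $L$ are $y_{4,5}$, and those of $Q,u^c,e^c$ are the $-y_i-y_j$ with $i<j$. A general weight is $\sum m_iy_i$, with $m_1\equiv m_2\equiv m_3$ and $m_4\equiv m_5$ modulo one. Its fractional electric charge, once its colour is screened by quarks, is $m_1-m_4$ modulo one. I call a completion *half-integral* if $m_1-m_4\in\frac12\mathbb Z$ for all its weights.

**Theorem 2.** *Let $k_1=5/3$. Let $X$ be orthogonal to $Y$, with integer charges on any number of families and Higgs pairs. A half-integral completion exists, for some $k_X$ and some set of SM singlets, if and only if*
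$$C_3=C_2=\tfrac35C_1,\qquad \mathrm{Tr}\,X^2Y=0,\qquad \{X(u^c_i)\}=\{X(e^c_i)\}.\tag{3.1}$$
*The last equality counts multiplicities. When (3.1) holds, every sufficiently large rational $k_X$ can be used.*

The first two conditions follow from (B). For the third, take $v=(1,1,0,-1,-1)$, which has an integer product with every half-integral weight. It corresponds to a simple current of the kind studied in [8,15]. The $u^c$ weight $\lambda=(-1,-1,0,0,0)$ has $\lambda\cdot v=-2=-v^2/2$, and $\lambda+v$ is the weight of $e^c$. So (2.3) equates the two multiplicities at each value of $X$.

For sufficiency, let $x$ be the variable conjugate to $X$, and put $t=\mathbf e(x)$ and $s=t^{1/2}-t^{-1/2}$. For each species $R$ let $f_R=\sum t^{X(R_i)}$. Each Higgs pair is included by adding $t^{X(H_d)}-t^{-X(H_u)}$ to $f_L$. All the $f_R$ agree at $t=1$, and $f_e=f_u$ by assumption.

Put $E=f_Q-f_u$ and $D=f_L-f_d$. With a prime denoting $t\,d/dt$, evaluation at $t=1$ gives
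$$2(C_2-C_3)=D'+E',\qquad C_1+C_2-\tfrac83C_3=D'-E',\qquad \mathrm{Tr}\,X^2Y=E''-D''.$$
So (3.1) says that $(t-1)^2$ divides $E$ and that $(t-1)^3$ divides $D-E$.

Consider the six blocks below. The symbols "col" and "wk" stand for the arguments $y_i+ax$ with $i=1,2,3$ and $i=4,5$. The symbol $0^m$ means $m$ zeros, and $*$ means four free rational multiples of $x$.

| | $S_1$ | $S_2$ | $S_3$ | $S_4$ |
|---|---|---|---|---|
| $B_1$ | col, wk | $0^3$ | $0^7$ | $*,\ 0^3$ |
| $B_2$ | $x$ | $0^3$ | $*,\ 0^3$ | col, wk, $0^6$ |
| $B_3$ | $x,x,x$ | $0$ | col, wk, $0^4$ | $*,\ 0^5$ |
| $\tilde B_3$ | $x,x,x$ | $0$ | col, $0^6$ | wk, $*,\ 0^3$ |
| $B_4$ | col, wk, $x,x$ | $0$ | $0^5$ | $*,\ 0^5$ |
| $\tilde B_4$ | col, $x,x$ | wk, $0$ | $0^7$ | $*,\ 0^3$ |

All six are half-integral. By the four-square theorem, the free arguments can be chosen to give any rational $k_X$ with $k_X/2\ge5a^2+3$.

The blocks $B_1$ and $B_2$ are divisible by 8. The differences $B_3-\tilde B_3$ and $B_4-\tilde B_4$ are divisible by 4. Indeed, within each pair the two products $F_2$ share a factor $\vartheta_2(0)$. Their other factors agree modulo 2, because $\vartheta_1\equiv\vartheta_2$ and $\vartheta_3\equiv\vartheta_4$ modulo 2. The products $F_3$ and $F_4$ each contain at least three factors $\vartheta_2(0)$.

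We obtain four families of completions. By (2.6), their massless terms consist of SM singlets together with the following $(f_Q,\ f_u=f_e,\ f_d,\ f_L)$:
$$\begin{aligned}
B_1/8&:\quad (t^{a/2},\ t^{a/2},\ t^{-3a/2},\ t^{-3a/2}), && a\in2\mathbb Z,\\
-B_2/8&:\quad (0,\ 0,\ s\,t^a,\ s\,t^a), && a\in\mathbb Z+\tfrac12,\\
(B_3-\tilde B_3)/4&:\quad (0,\ 0,\ 0,\ s^3t^a), && a\in\mathbb Z+\tfrac12,\\
(B_4-\tilde B_4)/4&:\quad (s^2t^{a/2},\ 0,\ 0,\ s^2t^{-3a/2}), && a\in2\mathbb Z.
\end{aligned}$$
The fourth family removes $E$. What remains of $D$ is then divisible by $(t-1)^3$, and the third family removes it. The first family removes $f_Q=f_u$. This leaves $f_d=f_L$ vanishing at $t=1$, which the second family removes. Only finitely many values of $a$ are used, so any large $k_X$ serves for all of them. This proves Theorem 2.

**The symmetry of ref. [1].** In that model $Q,u^c,e^c,H_u$ are neutral, $X(L_i)=-1$ and $X(d^c_i)=(0,-1,-1)$. The doublet coupling to $Qd^c$ has $X(H_d)=1$. This gives $C_3=C_2=-1$ and $C_1=-5/3$, as stated there. The remaining mixed anomaly was stated to vanish, but it is
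$$\mathrm{Tr}\,X^2Y=2-3-1=-2.$$
This is not fatal, since (B) then only requires $X\cdot Y\neq0$. By (2.8) the generator orthogonal to $Y$ is $X-\frac35Y$, and Corollary 1 supplies a completion.

However, this generator gives $u^c$ charge $\frac25$ and $e^c$ charge $-\frac35$. It violates (3.1). Any level-one heterotic string with that spectrum must therefore contain electric charges which are not multiples of $e/2$.

**A symmetry that passes.** Take
$$X(Q)=(9,9,3),\qquad X(u^c)=X(e^c)=(7,7,7),\qquad X(d^c)=(11,5,-1),$$
$$X(L)=(13,7,7),\qquad X(H_u)=-10,\qquad X(H_d)=-2.$$
With $N_D$ Higgs pairs of these charges one finds
$$C_3=39,\qquad C_2=45-6N_D,\qquad C_1=71-6N_D.$$
As in [1], the canonical angle is obtained only for $N_D=1$. In that case $C_2=C_3$ and $E''=D''=24$, so all of (3.1) holds. Theorem 2 gives a half-integral completion with exactly three families. Its singlets automatically satisfy the cubic and gravitational GS relations.

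Suppose the Fayet–Iliopoulos term [2] is cancelled by the expectation value of one singlet $S$ of charge $-6$. This is the sign required by $\mathrm{Tr}\,X>0$. Every Yukawa operator has a charge that is a non-negative multiple of 6, so all quarks and charged leptons can become massive. The operator $H_uH_d$ has charge $-12$, and no power of $S$ can bring it into the superpotential.

The unbroken $\mathbb Z_6$ acts on $(Q,u^c,d^c,L,e^c,H_u,H_d)$ with charges $(3,1,5,1,1,2,4)$. Up to the centre of $SU(2)$ this is proton hexality, which was obtained from an anomalous $U(1)$ in [4]. It forbids
$$LH_u,\quad LLe^c,\quad QLd^c,\quad u^cd^cd^c,\quad QQQL,\quad u^cu^cd^ce^c$$
to all orders in $S$. These operators are therefore not regenerated when $U(1)_X$ breaks, a point left to be checked in [1]. The example is not a fit to the fermion masses, and the choice of vacuum is an assumption about dynamics that the genus does not see.

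The two directions of the theorems have different reach. The exclusions apply to every level-one perturbative heterotic vacuum. The completions are integer combinations of theta products, taken with either sign, and I have not shown that they are the indices of unitary superconformal theories. Any further restriction on these spectra, or on their weak angles, must use more than the modular covariance, integrality and unitarity bound of this genus.

## References

[1] L. E. Ibáñez, hep-ph/9303244; Phys. Lett. B303 (1993) 55.

[2] M. Green and J. Schwarz, Phys. Lett. B149 (1984) 117; M. Dine, N. Seiberg and E. Witten, Nucl. Phys. B289 (1987) 589.

[3] L. E. Ibáñez and G. G. Ross, Phys. Lett. B332 (1994) 100; P. Binétruy and P. Ramond, hep-ph/9412385; Y. Nir, Phys. Lett. B354 (1995) 107.

[4] H. Dreiner, C. Luhn, H. Murayama and M. Thormeier, arXiv:0708.0989. Proton hexality was introduced by H. Dreiner, C. Luhn and M. Thormeier, hep-ph/0512163.

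[5] A. N. Schellekens and N. P. Warner, Nucl. Phys. B287 (1987) 317; W. Lerche, B. Nilsson, A. N. Schellekens and N. P. Warner, Nucl. Phys. B299 (1988) 91.

[6] S.-J. Lee, W. Lerche and T. Weigand, arXiv:1901.08065; S.-J. Lee, W. Lerche, G. Lockhart and T. Weigand, arXiv:2005.10837.

[7] T. Kobayashi and H. Nakano, hep-th/9612066.

[8] A. N. Schellekens, Phys. Lett. B237 (1990) 363.

[9] K. R. Dienes, A. E. Faraggi and J. March-Russell, hep-th/9510223.

[10] S. Raby and A. Wingerter, arXiv:0706.0217.

[11] G. Lockhart and Y. Proto, arXiv:2603.17713.

[12] H. Kawai, D. Lewellen and S.-H. H. Tye, Nucl. Phys. B288 (1987) 1; I. Antoniadis, C. Bachas and C. Kounnas, Nucl. Phys. B289 (1987) 87.

[13] J.-P. Serre, *A Course in Arithmetic*, Springer (1973), Chapter IV.

[14] L. E. Ibáñez, Phys. Lett. B318 (1993) 73.

[15] B. Gato-Rivera and A. N. Schellekens, arXiv:1003.6075.
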